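\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{dfn}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\e}{\varepsilon}
\newcommand{\pf}{\noindent{\it Proof.} }
\newcommand{\epf}{\hfill$\Box$\medskip}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\var}{var}

\title{ARBITRARY QUADRICS IN PSEUDO--EUCLIDEAN SPACES: THE CHASLES THEOREM,
ITS CONVERSE AND THE PONCELET THEOREM}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every non--degenerate quadric in a pseudo--Euclidean space of any signature, we determine which sets of pseudo--confocal quadrics are the caustics of a generic geodesic or billiard trajectory. This gives all possible numbers of real caustics. The billiard has only real caustics exactly when the quadric is projectively convex or its dual pencil contains a semidefinite form. We also prove a periodicity criterion for all billiard trajectories, and a Poncelet theorem which requires neither real caustics nor compact invariant manifolds.
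\end{abstract}

\section{Introduction}

Let $E^{k,l}$ denote $\R^n$, $n=k+l\ge2$, with the scalar product $\langle x,y\rangle=(Ex,y)$. Here $(\cdot,\cdot)$ is the Euclidean product, and $E=\diag(\tau_1,\dots,\tau_n)$ has $k$ entries $1$ and $l$ entries $-1$. A line with direction $y$ is \emph{space--like}, \emph{time--like} or \emph{light--like} according as $\langle y,y\rangle$ is positive, negative or zero.

We write points as $X=(1,x)\in\R^{n+1}$ and identify a vector $y$ with $(0,y)$. A non--degenerate quadric with real points has the form
\[
\Q:\quad g(X,X)=0,\qquad g(X,Y)=(GX,Y),
\]
where $G$ is an invertible indefinite symmetric matrix. Its pseudo--confocal family is
\begin{equation}\label{confocal}
\Q_\lambda:\quad \big((G^{-1}-\lambda\hat E)^{-1}X,X\big)=0,\qquad \hat E=\diag(0,E).
\end{equation}
A \emph{caustic} of a line is a non--degenerate quadric $\Q_\lambda$, $\lambda\in\C\setminus\{0\}$, which is tangent to the line in the projective sense. It is \emph{real} if $\lambda\in\R$. We call $\Q$ \emph{diagonal} if $G=\diag(-1,1/a_1,\dots,1/a_n)$. Then \eqref{confocal} reads $\sum x_i^2/(a_i-\tau_i\lambda)=1$. Every ellipsoid is isometric to a diagonal one. This fails for paraboloids and, in indefinite signature, for an open set of central quadrics.

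The pseudo--Euclidean Chasles theorem for ellipsoids with distinct $\tau_ia_i$ is due to Khesin and Tabachnikov \cite{KT}. Dragovi\'c and Radnovi\'c \cite{DR} located the caustics, extending Audin's Euclidean result \cite{Au}, and obtained Cayley conditions and a Poncelet theorem for ellipsoids. B.~Jovanovi\'c and V.~Jovanovi\'c \cite{JJ} proved that the caustics of generic trajectories are real, and found their number, for symmetric ellipsoids and for diagonal quadrics in the Euclidean space (Theorems 5.1 and 6.3 in \cite{JJ}). The closest work to ours is their sequel \cite{JJ2} on diagonal symmetric quadrics. There the number of real caustics is estimated in further cases, and a Poncelet theorem is derived from the structure of compact invariant manifolds.

Here nothing more is assumed about $G$ or the signature. The pencil \eqref{confocal} may have multiple eigenvalues, non--real eigenvalues and Jordan blocks. Sections 2 and 3 put the L--A pairs of \cite{JJ} into a form that covers all these cases, and Section 4 describes their poles.

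The main result is a \emph{converse of the Chasles theorem}: a necessary and sufficient condition for prescribed caustics to belong to a real regular line (Theorem \ref{converse}). It yields the exact list of possible numbers of real caustics, for generic billiard trajectories and geodesics of each causal type (Theorem \ref{count}). We then classify the quadrics whose billiards have only real caustics (Theorem \ref{class}). The two situations treated in \cite{JJ} are special cases of the two families in this classification.

In Section 7 we characterize all periodic billiard trajectories, degenerate ones included, and deduce the \emph{Poncelet theorem for an arbitrary quadric} (Theorems \ref{pell} and \ref{poncelet}). The last section concerns pseudo--spheres.

\section{Geodesic flows}

The operator $C=\hat EG$ is self--adjoint with respect to $g$. Its image consists of the vectors $Y=(0,y)$, and for them
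\begin{equation}\label{metric}
\langle CX,Y\rangle=g(X,Y).
\end{equation}
Thus $CX$ is a normal at $X\in\Q$. The point $X$ is \emph{singular} if the normal is light--like, that is, if $g(CX,X)=0$. We keep this definition for points at infinity.

We use $z=1/\lambda$ as the spectral parameter and put $q_z(X,Y)=g((z-C)^{-1}X,Y)$. The quadric $\Q_{1/z}$ is non--degenerate when $z$ is not an eigenvalue of $C$, and its equation is $q_z(X,X)=0$. Note that
\begin{equation}\label{res}
q_z(CX,Y)=z\,q_z(X,Y)-g(X,Y).
\end{equation}

A line is a two--dimensional subspace of $\R^{n+1}$. To its basis $X,Y$ we attach
\[
M(z)=\begin{pmatrix}q_z(X,X)&q_z(X,Y)\\ q_z(X,Y)&q_z(Y,Y)\end{pmatrix},\qquad
\mathcal L=JM,\qquad J=\begin{pmatrix}0&1\\-1&0\end{pmatrix},
\]
and $\Phi=\Phi_{X,Y}=\det M=\det\mathcal L$. A change of basis multiplies $\Phi$ by a positive constant. The caustics correspond to the zeros of $\Phi$ outside the spectrum of $C$.

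As $z\to\infty$,
\begin{equation}\label{inf}
\Phi=\big(g(X,X)g(Y,Y)-g(X,Y)^2\big)z^{-2}+O(z^{-3}).
\end{equation}
The coefficient is negative exactly for \emph{secants}, the lines meeting the projective closure of $\Q$ in two distinct real points. It vanishes exactly for tangent lines. If $X$ is the contact point, then
\begin{equation}\label{inf2}
\Phi=g(CX,X)\,g(Y,Y)\,z^{-3}+O(z^{-4}).
\end{equation}

The acceleration of a geodesic is normal to $\Q$. Hence, away from singular points, $X=(1,x)$ and $Y=(0,\dot x)$ satisfy
\begin{equation}\label{geo}
\dot X=Y,\quad \dot Y=\mu CX,\quad \mu=-\frac{g(Y,Y)}{g(CX,X)},\qquad g(X,X)=g(X,Y)=0.
\end{equation}

\begin{thm}\label{LAgeo}
Along every solution of \eqref{geo},
\[
\dot{\mathcal L}=[\mathcal L,\mathcal A],\qquad \mathcal A=\begin{pmatrix}0&\mu z\\1&0\end{pmatrix}.
\]
In particular, $\Phi$ is conserved.
\end{thm}

\pf By \eqref{res} and the constraints, $\dot M_{11}=2M_{12}$, $\dot M_{12}=M_{22}+\mu zM_{11}$ and $\dot M_{22}=2\mu zM_{12}$. These are the entries of the stated equation. \epf

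\begin{cor}\label{finite}
If an affine line, real or complex, touches $\Q$ at a non--singular point at infinity, then some line with the same $\Phi$ touches $\Q$ at a finite non--singular point.
\end{cor}

\pf The equations \eqref{geo} preserve the constraints and $\Phi$ for any values of the zeroth coordinates of $X,Y$. Start at the contact point $X$, with $Y=(1,x)$ on the line. At a small time $t\neq0$ the zeroth coordinate of $X$ equals $t$. \epf

\section{Billiards}

A \emph{billiard trajectory} is a sequence of points $X_j\in\Q$ in which the secant $X_jX_{j+1}$ is the mirror image of the secant $X_{j-1}X_j$ in the tangent hyperplane at $X_j$. For an ellipsoid this is the usual billiard. In general it is the virtual billiard of \cite{JJ}. By \eqref{metric}, the reflection is
\begin{equation}\label{refl}
Z\longmapsto Z-2\,\frac{g(X_j,Z)}{g(CX_j,X_j)}\,CX_j .
\end{equation}
We use this formula also when $X_j$ is at infinity, so a trajectory stops only at a singular point.

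\begin{lem}
The representatives $X_j$ can be chosen so that $g(X_{j-1},X_j)=1$ and
\begin{equation}\label{bill}
X_{j+1}+X_{j-1}=(\mu_jC+b_j)X_j,\qquad \mu_j=2/g(CX_j,X_j),\quad b_j\in\R .
\end{equation}
\end{lem}

\pf Let $g(X_{j-1},X_j)=1$. The reflected line is spanned by $X_j$ and $Z=\mu_jCX_j-X_{j-1}$, and $g(Z,X_j)=1$. Its second point on $\Q$ is $X_{j+1}=Z-\frac12g(Z,Z)X_j$, and $g(X_j,X_{j+1})=1$. \epf

Let $M_j$ and $\mathcal L_j$ be the matrices of the basis $X_{j-1},X_j$.

\begin{thm}\label{LAbill}
We have $M_{j+1}=\mathcal A_j^TM_j\mathcal A_j$ and $\mathcal L_{j+1}=\mathcal A_j^{-1}\mathcal L_j\mathcal A_j$, where
\[
\mathcal A_j=\begin{pmatrix}0&-1\\1&\mu_jz+b_j\end{pmatrix}.
\]
In particular, $\Phi$ is conserved.
\end{thm}

\pf By \eqref{res} and \eqref{bill},
\[
q_z(X_{j+1},Z)=(\mu_jz+b_j)q_z(X_j,Z)-q_z(X_{j-1},Z)-\mu_jg(X_j,Z).
\]
Taking $Z=X_j$ gives the off--diagonal entry of the first identity. Subtracting the equation for $Z=X_{j-1}$ from that for $Z=X_{j+1}$ cancels the last term and gives the $(2,2)$ entry. The $(1,1)$ entry is immediate. The second identity follows because $\det\mathcal A_j=1$. \epf

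Theorems \ref{LAgeo} and \ref{LAbill} are homogeneous versions of Theorems 2.1 and 3.1 in \cite{JJ}; see also \cite{MV,Fe}. For the projective treatment of such billiards, see \cite{CCS} and Section 5 of \cite{JJ2}.

\section{Symmetric and non--diagonalizable quadrics}

We recall the canonical form of a self--adjoint operator (see \cite{GLR}). The root subspaces of $C$ in $\C^{n+1}$ are mutually orthogonal for the bilinear extension of $g$. The root subspace of an eigenvalue $\alpha$ is an orthogonal sum of cyclic subspaces, called \emph{blocks}, of sizes $m_1\ge m_2\ge\dots$. Their generators $e_i$ satisfy $g((C-\alpha)^je_i,e_i)=\e_i\delta_{j,m_i-1}$, that is,
\[
q_z(e_i,e_i)=\e_i(z-\alpha)^{-m_i}.
\]
For real $\alpha$ the $e_i$ are real, and $\e_i=\pm1$ is the \emph{sign} of the block. For non--real $\alpha$ we take $\e_i=1$, and conjugate generators at $\bar\alpha$.

Put $m'_\alpha=m_1$ and $m''_\alpha=m_2$, with $m''_\alpha=0$ if there is only one block. Define
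\[
d_1=\prod_\alpha(z-\alpha)^{m'_\alpha},\qquad d_2=\prod_\alpha(z-\alpha)^{m''_\alpha},\qquad N=\deg(d_1d_2)-1\le n .
\]
For a diagonal quadric all blocks have size one. Their eigenvalues are $\tau_i/a_i$, with the sign of $a_i$, and $0$, with the sign $-1$. In that case $N$ is the number so denoted in \cite{JJ}. For every quadric, $0$ is an eigenvalue with exactly one block, since $C$ has rank $n$.

\begin{lem}\label{poles}
{\rm(i)} For every line, $P=d_1d_2\Phi$ is a polynomial of degree at most $N-1$.

{\rm(ii)} The pole of $M$ at $\alpha$ has order at most $m'_\alpha$, with equality if $P(\alpha)\ne0$.

{\rm(iii)} Let the block at $0$ have size $m$ and sign $\e$. If $X=(1,x)$ and $Y=(0,y)$, then for some $c>0$, as $z\to0$,
\[
q_z(X,X)=\e cz^{-m}(1+O(z)),\qquad \Phi=-\e cz^{-m}\big(\langle y,y\rangle+O(z)\big).
\]
In particular, the line is light--like if and only if $P(0)=0$.
\end{lem}

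\pf Write the components of $X,Y$ at $\alpha$ as $\sum\xi_i(C)e_i$ and $\sum\eta_i(C)e_i$. Put $v_i=(\xi_i(z),\eta_i(z))^T$ and $t=z-\alpha$. By \eqref{res},
\begin{equation}\label{local}
M=\sum_i\e_it^{-m_i}v_iv_i^T+H,
\end{equation}
where $H$ is holomorphic at $\alpha$. Therefore
\begin{equation}\label{localdet}
\Phi=\sum_{i<j}\e_i\e_jt^{-m_i-m_j}\det(v_i,v_j)^2+\sum_i\e_it^{-m_i}v_i^T(\operatorname{adj}H)v_i+\det H .
\end{equation}
Together with \eqref{inf}, this proves (i) and the bound in (ii).

Suppose that the pole of $M$ has order less than $m'_\alpha$. If $m'_\alpha=m''_\alpha$, then clearly $P(\alpha)=0$. If $m'_\alpha>m''_\alpha$, then $v_1(\alpha)=0$, and $P(\alpha)=0$ by \eqref{localdet}. This proves (ii).

In (iii), $X$ is not in the image of $C$, so $\xi_1(0)\neq0$. This gives the first formula with $c=\xi_1(0)^2$. Write $Y=CZ$. By \eqref{metric}, $g(Z,Y)=\langle y,y\rangle$, and \eqref{res} gives
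\[
\Phi_{X,Y}=z^2\Phi_{X,Z}-\big(\langle y,y\rangle+zg(Z,Z)\big)q_z(X,X)+2zg(X,Z)q_z(X,Z)-g(X,Z)^2 .
\]
The poles of $\Phi_{X,Z}$ and $q_z(X,Z)$ at $0$ have order at most $m$, so the second formula follows. \epf

We call $P$ the \emph{caustic polynomial}. A line is \emph{regular} if $P$ is non--zero and prime to $d_2$, and $M$ has a pole of order exactly $m'_\alpha$ at each eigenvalue $\alpha$. By \eqref{local} at $\alpha=0$, a regular line does not lie at infinity. By Lemma \ref{poles}, an affine line with $P\not\equiv0$ is regular whenever $P$ does not vanish at the non--zero eigenvalues.

Let $\alpha_1<\dots<\alpha_r$ be the real eigenvalues, and $m'_s,m''_s$ the corresponding sizes. Put $\alpha_0=-\infty$ and $\alpha_{r+1}=+\infty$.

\begin{dfn}
A marking assigns to each $\alpha_s$, $1\le s\le r$, the signs $\e'_s,\e''_s$ of two different blocks at $\alpha_s$, of sizes $m'_s$ and $m''_s$ respectively. If $m''_s=0$, then $\e'_s$ is the sign of the only block and $\e''_s=\pm1$ is arbitrary.
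\end{dfn}

\begin{lem}\label{mark}
A real regular line has a basis in which $f=M_{11}$ has a pole of order $m'_\alpha$ at each eigenvalue $\alpha$. For such a basis, the signs $\e'_s$ of $f$ and $\e''_s$ of $\Phi/f$ immediately to the right of $\alpha_s$ form a marking.
\end{lem}

\pf It suffices to choose $X$ outside the zero sets of finitely many non--zero quadratic forms. The matrix $M$ is congruent to $\diag(f,\Phi/f)$.

If $m'_s=m''_s$, the leading coefficient $\sum_{m_i=m'_s}\e_iv_i(\alpha_s)v_i(\alpha_s)^T$ in \eqref{local} is non--degenerate and congruent to $\diag(\e'_s,\e''_s)$. The law of inertia gives two blocks of size $m'_s$ with these signs.

If $m'_s>m''_s$, then $\e'_s=\e_1$. If also $m''_s>0$, the leading coefficient in \eqref{localdet} is $\e_1\sum_{m_j=m''_s}\e_j\det(v_1,v_j)^2|_{z=\alpha_s}$. Its sign is $\e'_s\e''_s$, so one of these $\e_j$ equals $\e''_s$. \epf

\section{The Chasles theorem and its converse}

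By \eqref{inf}, a line meets the projective closure of $\Q$ in a real point exactly when the coefficient of $z^{N-1}$ in $P$ is not positive.

\begin{thm}\label{converse}
Let $P\ne0$ be a real polynomial of degree at most $N-1$, prime to $d_2$, whose coefficient of $z^{N-1}$ is not positive. Put $\Phi=P/(d_1d_2)$. Then $P$ is the caustic polynomial of a real regular line if and only if there is a marking such that
\begin{itemize}
\item[\rm(a)] $\Phi$ has the sign $\e'_s\e''_s$ immediately to the right of $\alpha_s$, for $1\le s\le r$;
\item[\rm(b)] $\e'_s=(-1)^{m'_{s+1}}\e'_{s+1}$ whenever $\Phi>0$ on all of $(\alpha_s,\alpha_{s+1})$, for $1\le s<r$.
\end{itemize}
Every non--zero complex polynomial of degree at most $N-1$ which is prime to $d_2$ is the caustic polynomial of a complex regular line.
\end{thm}

\pf For a real regular line, take the marking of Lemma \ref{mark}. It satisfies (a). Where $\Phi>0$, the matrix $M$ is definite and $f$ does not vanish. This gives (b).

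For the converse we first construct $M$, using Jacobi's polynomials $U,V,W$ (see \cite{Mum}), and then recover the line from the principal parts of $M$.

Let $d=\deg d_1$. The polynomial $K=d_1^2\Phi$ has degree at most $2d-2$, and its coefficient of $z^{2d-2}$ is $-c^2$ for some real $c$. In each interval $(\alpha_s,\alpha_{s+1})$ for which the equality in (b) fails, choose a point $\zeta$ with $\Phi(\zeta)\le0$. There are at most $d-1$ such points, since $r\le d$. Add distinct conjugate pairs of non--real points, outside the spectrum, until there are $d-1$ or $d-2$ points in all.

Put $U=\pm\prod(z-\zeta)$ and $f=U/d_1$. Choose the sign so that $f$ has the sign $\e'_1$ immediately to the right of $\alpha_1$. By the choice of the real points $\zeta$ and induction on $s$, the function $f$ has the sign $\e'_s$ immediately to the right of every $\alpha_s$.

Since $K(\zeta)\le0$ at the real points $\zeta$, interpolation gives a real polynomial $V=cz^{d-1}+(\text{lower terms})$ with $V(\zeta)^2=-K(\zeta)$ at all chosen points. Then $V^2+K$ is divisible by $U$ and has degree at most $2d-3$. So $W=(V^2+K)/U$ has degree at most $d-1$. The matrix
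\begin{equation}\label{UVW}
\tilde M=\frac1{d_1}\begin{pmatrix}U&V\\V&W\end{pmatrix}
=f\begin{pmatrix}1\\V/U\end{pmatrix}\begin{pmatrix}1&V/U\end{pmatrix}+\frac{P}{d_2U}\begin{pmatrix}0&0\\0&1\end{pmatrix}
\end{equation}
vanishes at infinity and has determinant $\Phi$.

At an eigenvalue $\alpha$, let $e',e''$ generate two different blocks of sizes $m'_\alpha,m''_\alpha$, with signs $\e',\e''$. For real $\alpha$ we take the blocks given by the marking. There are holomorphic germs $\xi,\eta$ at $\alpha$ with
\[
f=\e'(z-\alpha)^{-m'_\alpha}\xi^2,\qquad \frac{P}{d_2U}=\frac\Phi f=\e''(z-\alpha)^{-m''_\alpha}\eta^2 .
\]
For real $\alpha$ they are real, by the choice of $U$ and by (a). At conjugate eigenvalues we take conjugate germs. If $m''_\alpha=0$, then $P/(d_2U)$ is holomorphic at $\alpha$, and we omit $\eta$ and $e''$. Define real vectors $X,Y$ by their components
\[
X_\alpha=\xi(C)e',\qquad Y_\alpha=(\xi V/U)(C)e'+\eta(C)e'' .
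\]
By \eqref{local} and \eqref{UVW}, the matrix $M$ of $X,Y$ has the same principal parts as $\tilde M$. Both vanish at infinity, so $M=\tilde M$. The vectors $X,Y$ are independent because $\Phi\not\equiv0$, and their span is regular because $U$ is prime to $d_1$.

Over $\C$ the same construction works with any $d-1$ distinct points $\zeta$ outside the spectrum, since all the square roots exist. \epf

We now count the real caustics. There are six \emph{classes} of affine lines. A class consists of the lines of one causal type which either are secants (put $\theta=0$) or touch $\Q$ at a finite non--singular point (put $\theta=1$). The former carry billiard segments and the latter are tangent to geodesics. Put $\iota=1$ for the light--like classes and $\iota=0$ for the others, and let
\[
D=N-1-\theta-\iota .
\]
A line of the class is \emph{generic} if $P/z^\iota$ has degree $D$ and its zeros are simple and lie outside the spectrum. A generic line is regular and has exactly $D$ caustics.

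Let $\iota_s=\iota$ if $\alpha_s=0$, and $\iota_s=0$ otherwise. A marking defines the numbers
\begin{equation}\label{sigma}
\sigma_s^+=\frac{\e'_s+\e''_s}2,\qquad
\sigma_s^-=\frac{(-1)^{m'_s}\e'_s+(-1)^{m''_s+\iota_s}\e''_s}2\qquad(1\le s\le r).
\end{equation}
We add \emph{end values} $\sigma_0^+,\sigma_{r+1}^-\in\{0,\pm1\}$. Both are zero if $\theta=0$, and exactly one is zero if $\theta=1$. Put
\begin{equation}\label{var}
\var=\sum_{s=0}^r\big|\sigma_{s+1}^--\sigma_s^+\big| .
\end{equation}
Let $\nu$ be the minimum of $\var$ over all markings and end values, subject to one restriction: at the eigenvalue $0$ we require $\e''=-1$ for a space--like class and $\e''=1$ for a time--like class.

\begin{thm}\label{count}
Consider any of the six classes, and let $D\ge1$.

{\rm(i)} Generic lines form an open dense subset of the class. If one line of a billiard trajectory, or one tangent line of a geodesic, is generic, then all of them are, and they have the same $D$ caustics.

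{\rm(ii)} The class contains a generic line with exactly $j$ real caustics if and only if
\[
\nu\le j\le D,\qquad j\equiv D\pmod 2 .
\]
\end{thm}

\pf (i) The second statement follows from Theorems \ref{LAgeo} and \ref{LAbill}. For the first, consider complex pairs $(x,y)$ with $x\in\Q$ and $y\ne0$. If $\theta=1$, require $x$ to be non--singular and $y$ to be tangent. If $\iota=1$, require $\langle y,y\rangle=0$.

These pairs form a bundle over a non--empty Zariski open subset of the complex quadric. The fibre is a punctured vector space or, if $\iota=1$, a punctured non--degenerate cone in a space of dimension $n-\theta\ge D+2\ge3$. So the pairs form a connected complex manifold. The non--generic ones are the zeros of a polynomial. By the last statement of Theorem \ref{converse}, together with \eqref{inf2} and Corollary \ref{finite}, this polynomial does not vanish identically. Hence its zeros are nowhere dense among the real pairs.

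(ii) We bound the number of real zeros by changes of inertia, as is customary for symmetric pencils (cf.\ \cite{GLR,NN}). For a generic line, let $\sigma(z)\in\{0,\pm1\}$ be half the signature of $M(z)$. Since $M$ is congruent to $\diag(f,\Phi/f)$, the one--sided limits of $\sigma$ at $\alpha_s$ are the numbers \eqref{sigma} for the marking of Lemma \ref{mark}. This marking obeys the restriction at $0$, by Lemma \ref{poles}(iii). By \eqref{inf} and \eqref{inf2}, the limits of $\sigma$ at $\mp\infty$ are end values.

Between eigenvalues, $\sigma$ changes only at the zeros of $\Phi$. These are simple, so each change is $\pm1$. Thus $j\ge\var\ge\nu$. Non--real caustics come in conjugate pairs, so $j\equiv D\pmod 2$.

Conversely, apply Lemma \ref{place} below to a marking and end values with $\var=\nu$. The resulting line has the required causal type by Lemma \ref{poles}(iii). If $\theta=1$, its contact point is non--singular by \eqref{inf2}, and may be taken finite by Corollary \ref{finite}. \epf

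\begin{lem}\label{place}
Fix $\theta,\iota$, a marking and end values. Let $\var\le j\le D$ and $j\equiv D\pmod2$. Then there is a real regular line, a secant if $\theta=0$, which satisfies {\rm(a)} for this marking and has
\[
P=\pm z^\iota(z-z_1)\cdots(z-z_D),
\]
where the $z_i$ are distinct, lie outside the spectrum, and exactly $j$ of them are real.
\end{lem}

\pf By \eqref{sigma},
\begin{equation}\label{parity}
\sigma_s^+-\sigma_s^-\equiv m'_s+m''_s+\iota_s\pmod2 .
\end{equation}
The non--real eigenvalues contribute an even number to $N+1$. Hence $\var\equiv N+1+\iota+\theta\equiv D\pmod 2$.

Place $|\sigma^-_{s+1}-\sigma^+_s|$ of the points $z_i$ in $(\alpha_s,\alpha_{s+1})$, for $0\le s\le r$. Place $j-\var$ further points, an even number, in $(\alpha_r,\infty)$. Take the rest in non--real conjugate pairs. Choose the sign of $P$ so that $\Phi=P/(d_1d_2)$ is negative near $+\infty$ exactly when $\sigma^-_{r+1}=0$. For $\theta=0$ the leading coefficient is then negative, and for $\theta=1$ we have $\deg P=N-2$.

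The right side of \eqref{parity} has the parity of the order of $\Phi$ at $\alpha_s$. Moving from right to left, we find that $\Phi$ is negative on a given side of $\alpha_s$ exactly when the corresponding number $\sigma_s^\pm$ is zero. This gives (a). If $\Phi>0$ on $(\alpha_s,\alpha_{s+1})$, the interval contains no $z_i$, so $\sigma_s^+=\sigma_{s+1}^-\neq0$. By \eqref{sigma}, this gives (b). Now apply Theorem \ref{converse}. \epf

For diagonal quadrics without continuous symmetries the minimum has a simple form.

\begin{cor}
Let $\Q$ be diagonal, with distinct $\tau_ia_i$. Arrange $0,\tau_1/a_1,\dots,\tau_n/a_n$ in increasing order. Replace $0$ by the letter $-$ and each $\tau_i/a_i$ by the sign of $a_i$. Let $\kappa$ be the largest number of disjoint pairs of adjacent opposite letters in this word. Then the possible numbers of real caustics of a generic non--light--like secant are exactly
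\[
n+1-2\kappa,\quad n+3-2\kappa,\quad\dots,\quad n-1 .
\]
\end{cor}

\pf Here $N=n$, and $(\sigma_s^-,\sigma_s^+)$ may be chosen freely as $(0,\e'_s)$ or $(-\e'_s,0)$. Therefore $\var$ equals $n+1$ minus twice the number of indices $s$ with $\sigma_s^+=\sigma_{s+1}^-\ne0$. Such indices give disjoint pairs of adjacent opposite letters, and every maximal family of such pairs arises from a marking. \epf

For instance, if $n$ is odd and the word alternates, an open set of secants has no real caustic.

The caustics of a generic secant determine $P$ up to a positive factor, and so they determine the causal type. For tangent lines the sign of $P$ remains free. Take an ellipsoid in $E^{2,1}$ with $a_1>a_2$, and let $1/a_1<z_1<1/a_2$. Both polynomials $\pm(z-z_1)$ satisfy Theorem \ref{converse}, so $\Q_{1/z_1}$ is a caustic of both space--like and time--like geodesics. Thus the last assertion of Theorem 5.1(ii) in \cite{JJ} has to be restricted to billiards.

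\section{Quadrics with only real caustics}

\begin{thm}\label{class}
The following conditions are equivalent.
\begin{itemize}
\item[\rm(i)] All caustics of every secant of $\Q$ are real.
\item[\rm(ii)] All caustics of every generic secant of $\Q$ are real.
\item[\rm(iii)] The signature of $G$ is $(n,1)$ or $(1,n)$, or the matrix $\hat E-cG^{-1}$ is semidefinite for some $c\in\R$.
\end{itemize}
\end{thm}

The first alternative in (iii) describes ellipsoids, elliptic paraboloids and two--sheeted hyperboloids, in any position and any signature. The second says that the form $g((C-c)\,\cdot,\cdot)$ is semidefinite. With $c=0$ it covers all quadrics of the Euclidean space.

\medskip

\pf (iii)$\Rightarrow$(i). Following Moser \cite{Moser}, we view caustics as eigenvalues of a restricted pencil. Let a secant $\ell$ have a non--real caustic $\Q_{1/z}$. Then there is a non--zero $X\in\ell\otimes\C$ such that $Z=(z-C)^{-1}X$ is $g$--orthogonal to $\ell$. So is $\bar Z$, and hence
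\[
0=g(X,\bar Z)=z\,g(Z,\bar Z)-g(CZ,\bar Z).
\]
Both $g(Z,\bar Z)$ and $g(CZ,\bar Z)$ are real, so both vanish.

The form $g$ has signature $(1,1)$ on $\ell$. Under the first alternative it is definite on $\ell^\perp$, so $Z=0$. Under the second, $(C-c)Z=0$, so $X=(z-c)Z$ lies in the complexification of $\ell\cap\ell^\perp=0$. Either conclusion contradicts $X\ne0$.

The implication (i)$\Rightarrow$(ii) is trivial.

(ii)$\Rightarrow$(iii). Theorem \ref{converse}, and Lemma \ref{place} with $\iota=0$, use only that $g$ is non--degenerate and $C$ is self--adjoint. They therefore apply to any real sum of blocks. In this proof $\theta=\iota=0$, and two conjugate non--real blocks count as one \emph{complex block}.

Call a sum of blocks \emph{bad} if it has at most two blocks at each eigenvalue and has a marking with $\var\le h-4$, where $h$ is its dimension. For such a sum $D=h-2$. By Lemma \ref{place}, it contains a plane of signature $(1,1)$ whose function $\Phi\not\equiv0$ has a non--real zero. This zero persists under small perturbations of the plane in $\R^{n+1}$, which contradicts (ii) by Theorem \ref{count}(i). So it suffices to find a bad sum when (iii) fails.

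Give a real block of size $m$ the weight $w=\lfloor m/2\rfloor$, and a complex block of dimension $2m$ the weight $w=m$. On a block, $g$ has $w$ positive and $w$ negative squares. A real block of odd size has one more square, with the sign of the block.

We have $\var\le\sum_s(|\sigma_s^-|+|\sigma_s^+|)$. Choose $\e''_s=-\e'_s$ at eigenvalues with a single block. By \eqref{sigma}, $|\sigma_s^-|+|\sigma_s^+|$ is then at most the number of blocks of odd size at $\alpha_s$, unless $\alpha_s$ carries two blocks of even sizes and equal signs. Consequently a block of weight at least $2$ is bad. So is a sum of two blocks of weight $1$, unless both are real of size $2$ with the same eigenvalue and sign. This leaves four possibilities for the blocks of positive weight.

All other blocks are real of size one. We denote them by $\beta^+$ or $\gamma^-$, showing the eigenvalue and the sign, and we write $\sigma_s^-\to\sigma_s^+$ for the values \eqref{sigma}. The following are available:
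\[
\begin{array}{ll}
\beta^+:\quad 0\to1\ \text{ or }\ {-1}\to0,\qquad & \gamma^-:\quad 0\to-1\ \text{ or }\ 1\to0,\\
\beta^+\oplus\beta^-:\quad 0\to0, & \beta^+\oplus\beta^+:\quad -1\to1 .
\end{array}
\]
Thus a pair $\beta^+,\gamma^-$ leads from $0$ to $0$ without contributing to $\var$, provided that no other block of the sum has its eigenvalue in the closed interval between $\beta$ and $\gamma$. We may replace $g$ by $-g$, keeping $C$; this reverses all signs. We now use the failure of (iii).

\emph{Case 1: one complex block of dimension $2$.} By the signature assumption there are blocks $\beta^+$ and $\gamma^-$. Their sum with the complex block has $h=4$ and $\var=0$.

\emph{Case 2: one real block of size $3$,} say of sign $+$. By the signature assumption there is a block $\gamma^-$. In \eqref{sigma} the block of size $3$ behaves like a block $\beta^+$. The sum of the two has $h=4$ and $\var=0$.

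\emph{Case 3: one or more blocks of size $2$, with a common real eigenvalue $c$ and a common sign,} say $+$. On them $g((C-c)\,\cdot,\cdot)$ is non--negative. Hence there is a block $\beta^+$ with $\beta<c$, or a block $\gamma^-$ with $\gamma>c$. The substitution $(g,C)\mapsto(-g,-C)$ replaces $q_z$ by $q_{-z}$ and interchanges these options, so we assume the first.

If there are two blocks of size $2$, they give $1\to1$ at $c$. With $0\to1$ at $\beta$ we obtain $h=5$ and $\var=1$. If there is only one, the signature assumption provides a block $\gamma^-$, and the three blocks have $h=4$. We obtain $\var=0$ by using at $c$ the values $0\to0$ if $\gamma<c$, the values $1\to0$ if $\gamma=c$, and the values $1\to1$ if $\gamma>c$.

\emph{Case 4: all blocks are real of size one.} There are at least two of each sign. Take positive blocks with the least and the greatest eigenvalues $\beta_1\le\beta_2$, and likewise negative blocks with $\gamma_1\le\gamma_2$. No form $g((C-c)\,\cdot,\cdot)$ is semidefinite, so $\beta_1<\gamma_2$ and $\gamma_1<\beta_2$.

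If $\max(\beta_1,\gamma_1)<\min(\beta_2,\gamma_2)$, the four blocks form two separated pairs, and $\var=0$. Otherwise $\beta_1=\beta_2$ or $\gamma_1=\gamma_2$. Up to the sign of $g$, we then have $\gamma_1<\beta_1=\beta_2<\gamma_2$, and the values $0\to-1$, $-1\to1$, $1\to0$ give $\var=0$.

In every case we have found a bad sum. \epf

A generic tangent line is a limit of secants, so under (iii) its caustics are real too. Theorems \ref{count} and \ref{class} therefore contain the counts in Theorems 5.1 and 6.3 of \cite{JJ}. As another example, the billiard within
\[
x_1^2/b_1+x_2^2/b_2-x_3^2/b_3=1,\qquad b_i>0,
\]
in $E^{2,1}$ has only real caustics if and only if $b_3\ge\max(b_1,b_2)$.

\section{The Poncelet theorem}

For Euclidean ellipsoids, periodicity was expressed by polynomial equations of Pell type in \cite{RR,DR2}; singular pairs of conics are treated in \cite{DR3}. We derive such an equation directly from \eqref{bill}, in the spirit of Abel's theorem on periodic continued fractions \cite{Ab}. The spectral curve may be singular or reducible.

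Let $X_0,\dots,X_{T+1}$, $T\ge1$, be a trajectory, so that $X_1,\dots,X_T$ are non--singular. It is \emph{$T$--periodic} if $X_T$ and $X_{T+1}$ represent the same points as $X_0$ and $X_1$. Write $M=M_1$, $\mathcal L=\mathcal L_1$ and $\Psi=(X_0,X_1)$. For a polynomial column $v$ put $\Psi v=v_1(C)X_0+v_2(C)X_1$, and extend this notation to matrices column by column. Then \eqref{bill} gives
\begin{equation}\label{prod}
(X_T,X_{T+1})=\Psi\mathcal A_1\cdots\mathcal A_T .
\end{equation}

Consider the rational functions $\rho$ for which $\rho\mathcal L$ is a polynomial matrix and $\Psi(\rho\mathcal L)=0$. They form a fractional ideal of $\R[z]$ containing $d_1^2$. Let $\rho_0$ be a generator, and define the polynomial
\[
R=-\det(\rho_0\mathcal L)=-\rho_0^2\Phi .
\]
Let $\Lambda$ be the set of eigenvalues at which $X_0$ or $X_1$ has a non--zero component.

\begin{thm}\label{pell}
The trajectory is $T$--periodic if and only if there are real polynomials $p,u$ such that
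\begin{equation}\label{Pell}
p^2-Ru^2=1,\qquad \deg p=T,\qquad p(\alpha)=1\quad\text{for all }\alpha\in\Lambda .
\end{equation}
\end{thm}

\pf Suppose that it is $T$--periodic. By the normalization, $X_T=cX_0$ and $X_{T+1}=c^{-1}X_1$. Put $S=\mathcal A_1\cdots\mathcal A_T\diag(c^{-1},c)$. Then $\Psi S=\Psi$ and $\det S=1$, and $S$ commutes with $\mathcal L$ by Theorem \ref{LAbill}. Since $\mathcal L$ is traceless and non--zero,
\[
S=p+\rho\mathcal L,\qquad S^{-1}=p-\rho\mathcal L,\qquad p^2+\rho^2\Phi=1,
\]
where $p=\frac12\operatorname{tr}S$ and $\rho\in\R(z)$. The entry $S_{22}$ has degree $T$ and $S_{11}$ has smaller degree, so $\deg p=T$. From $\Psi S=\Psi S^{-1}=\Psi$ we get $\Psi(\rho\mathcal L)=0$ and $p(C)\Psi=\Psi$. Thus $\rho=u\rho_0$ for a polynomial $u$, and $p=1$ on $\Lambda$.

Conversely, assume \eqref{Pell} and put $S=p+u\rho_0\mathcal L$. This is a polynomial matrix of determinant $1$, and $\Psi S^{\pm1}=p(C)\Psi$. Hence $p(C)^2\Psi=\Psi$. The operator $p(C)+1$ is invertible on the root subspaces belonging to $\Lambda$, so $\Psi S^{\pm1}=\Psi$.

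We compare $S$ with $\mathcal A_1\cdots\mathcal A_T$ near $z=\infty$. There $zM_j=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)+O(1/z)$. So the two isotropic directions of $M_j$ are spanned by the columns of a holomorphic matrix $F_j=I+O(1/z)$. By Theorem \ref{LAbill}, $F_j^{-1}\mathcal A_jF_{j+1}$ is diagonal or antidiagonal. Its $(2,2)$ entry is $\mu_jz+O(1)$, and its determinant tends to $1$. Therefore it is diagonal, with entries of exact orders $z^{-1}$ and $z$.

The columns of $F_1$ are eigenvectors of $\mathcal L=JM$, so $F_1^{-1}SF_1$ is diagonal too. Its entries have product $1$ and sum $2p$. After replacing $u$ by $-u$ if necessary, they have exact orders $z^{-T}$ and $z^T$, in this order. It follows that
\[
F_1^{-1}\big(S^{-1}\mathcal A_1\cdots\mathcal A_T\big)F_{T+1}
\]
is diagonal and bounded near infinity. The polynomial matrix $B=S^{-1}\mathcal A_1\cdots\mathcal A_T$ is thus constant and diagonal. By \eqref{prod}, $(X_T,X_{T+1})=\Psi SB=\Psi B$. \epf

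\begin{thm}\label{poncelet}
Let the line $X_0X_1$ be regular and let $P$ have simple zeros. Then $\Lambda$ is the whole spectrum, and one may take
\[
R=-d_1d_2P .
\]
Consequently, if a generic billiard trajectory within $\Q$ is $T$--periodic, then $T\ge N$, and every trajectory of the same causal type with the same caustics, real or not, is $T$--periodic, provided that its first $T$ reflections are defined.
\end{thm}

\pf The matrix $M$ has a pole at each eigenvalue, which gives the statement about $\Lambda$. In $\R[z]^2$ consider
\[
K_0=\{v:\ \Psi v=0\},\qquad K_1=\{v:\ Mv\text{ is polynomial}\}.
\]
By \eqref{res}, $K_0\subset K_1$. Near an eigenvalue $\alpha$, Lemma \ref{mark} shows that $M$ is congruent to $\diag(f,\Phi/f)$ by a holomorphic invertible matrix. So holomorphy of $Mv$ at $\alpha$ imposes $m'_\alpha+m''_\alpha$ independent conditions on the jet of $v$. Hence $K_1$ has codimension $N+1$.

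The codimension of $K_0$ is the dimension of the invariant subspace $\mathcal W$ generated by $X_0$ and $X_1$. We have
\[
\dim\mathcal W/d_2(C)\mathcal W\le2\deg d_2,\qquad
\dim d_2(C)\mathcal W\le\operatorname{rank}d_2(C)=\deg d_1-\deg d_2 .
\]
Thus $\dim\mathcal W\le N+1$, and $K_0=K_1$.

Since $M\mathcal L=\Phi J$, the ideal generated by $\rho_0$ consists of the $\rho$ for which both $\rho M$ and $\rho\Phi$ are polynomial. It contains $d_1d_2$. Conversely, let $\rho$ belong to it. Outside the spectrum $M$ does not vanish, because $P$ has simple zeros, so $\rho$ has no poles there. At an eigenvalue $\alpha$, the first condition makes $\rho$ vanish to order at least $m'_\alpha$. If $m''_\alpha>0$, then $P(\alpha)\ne0$, and the second condition raises this order to $m'_\alpha+m''_\alpha$. So we may take $\rho_0=d_1d_2$.

Now $\deg R=2N$, so \eqref{Pell} forces $T\ge N$. A secant with the same causal type and caustics as a generic one has the same polynomial $P$, up to a positive factor. It is therefore generic, and leads to the same condition \eqref{Pell}. \epf

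For example, consider $3x_1^2+5x_2^2-5x_3^2=1$ in $E^{2,1}$. Here $C=\diag(0,3,5,5)$ and $d_1d_2=z(z-3)(z-5)^2$. The polynomial $P=-(z^2-11z+32)$ satisfies the conditions of Theorem \ref{converse}. Up to a positive factor, it belongs to the secant through
\[
\big(0,\,1/\sqrt5,\,0\big)\qquad\text{and}\qquad\big(\sqrt{5/12},\,-1/(4\sqrt5),\,1/4\big).
\]
Since $d_1d_2+32=(z-1)^2(z^2-11z+32)$, the polynomials $p=1+d_1d_2/16$ and $u=(z-1)/16$ solve \eqref{Pell} with $T=4$. The trajectories with the caustics $\lambda=(11\pm i\sqrt7)/64$ thus form a Poncelet family of real quadrilaterals which have no real caustic.

\section{Further generalization: quadrics on pseudo--spheres}

Replace $\hat E$ by an invertible symmetric matrix and keep $C=\hat EG$. The pseudo--spheres $(\hat E^{-1}X,X)=\pm1$, with antipodal points identified, fill the complement of the absolute in $\R P^n$. The normal to $\Q$ is again $CX$, and the reflection is again \eqref{refl}. The geodesic equation becomes $\dot Y=\mu CX+bX$, which only replaces $\mu z$ by $\mu z+b$ in Theorem \ref{LAgeo}.

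Above, the special form of $\hat E$ served only to distinguish finite points and causal types. Hence Theorems \ref{LAbill}, \ref{converse}, \ref{class}, \ref{pell} and \ref{poncelet} hold in this projective model with the same proofs. So does Theorem \ref{count}, for the two classes of all secants and of all lines tangent at non--singular points. In these statements one puts $\iota=0$ and drops the restriction on the marking at $0$.

\end{document}
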